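# The Price of Causality for Energy Harvesting Nodes in Fading Wireless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directional water-filling maximizes the throughput of an energy harvesting transmitter that knows all future energy arrivals and fade levels. We determine how much of this throughput can be guaranteed with causal knowledge only. If arrivals and fading are driven by a Markov chain with $m$ states, the offline throughput is at most $m+1$ times the optimal online throughput. In particular, the factor is $2$ for i.i.d. slots. If the slots are independent with arbitrarily varying statistics, the factor is $3$. These bounds hold for every battery size, initial charge, deadline and signal-to-noise ratio, and none of them can be lowered. Next, we consider transmission completion time. For i.i.d. slots, we give an online policy whose expected completion time is within a factor $\pi^2+6$ of the offline minimum. Finally, we construct explicit policies for a battery that starts full. They attain the factors $2$ and $3$ for all users of an interference network simultaneously, the factor $3$ in the continuous-time Poisson model, and a universal constant for Gaussian fading with arbitrary temporal correlation.

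**Keywords:** Energy harvesting, fading channels, online power control, directional water-filling, transmission completion time, prophet inequalities.

## I. Introduction

This paper studies a transmitter that harvests energy at random, stores it in a battery, and communicates over a fading channel. Energy spent now may be missed when the channel improves. Energy kept for later may cause the next arrival to overflow. An offline scheduler resolves this conflict by looking at the future. We ask how much is lost when it cannot.

Ozel, Tutuncuoglu, Yang, Ulukus and Yener [1] solved two offline problems for this system: maximizing the throughput by a deadline, and minimizing the time needed to deliver a given amount of data. Their stated goal was an online algorithm. For throughput, they gave a dynamic program and several heuristics, and compared them with the offline optimum by simulation. They did not treat the online completion time problem.

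Later guarantees mostly concern static channels. For i.i.d. arrivals, the fixed fraction policy of Shaviv and Özgür [2] achieves at least half of the long-run offline throughput. This factor is improved in [3], and block i.i.d. arrivals are treated in [4]. Under fading, additive bounds are known for some classes of arrivals [5], and simple policies perform well numerically [6], [7]. The recent account in [7] describes the fading problem as still open. For completion time in a static channel, there is a $2$-competitive policy when the battery is infinite [8], and a distribution-dependent guarantee when it is finite [9]. We know of no earlier distribution-free multiplicative guarantee for either problem with fading and a finite battery.

A second line of research, on prophet inequalities, compares causal and clairvoyant sellers. For one item and independent offers the sharp factor is $2$ [10], [11], while under arbitrary dependence it is unbounded [12]. The factor $2$ also holds for a geometric horizon [13] and for a stationary market with perishable items [14]. These two results are the closest relatives of our i.i.d. throughput bound. Replenishment with large inventories is studied in [15], and structured correlations in [16], [17].

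Our results are summarized below. Each factor is uniform over all distributions in the class and all system parameters.

| Objective | Statistics | Factor lost to causality |
|---|---|---|
| Throughput | $m$-state Markov (i.i.d. if $m=1$) | exactly $m+1$ |
| Throughput | independent, time-varying | exactly $3$ |
| Completion time | i.i.d. | between $2$ and $\pi^2+6$ |
| Completion time | independent, time-varying | unbounded |
| Throughput of every user of a network* | i.i.d.; independent | exactly $2$; exactly $3$ |
| Throughput* | Poisson model of [1] | at most $3$ |
| Throughput* | Gaussian fading with any covariance, independent arrivals | at most $288$ |

\* The batteries are finite and start full.

We start with throughput in Section III. There we charge the offline schedule with the online value function, an idea from information relaxation duality [18]. The main step is to bound the value of the spent energy separately along the visits to each state. Section IV treats completion time, by comparing the offline schedule with a deterministic plan that can be executed without risk. Section V gives the explicit policies. They combine the battery scaling of [2] with Alaei's normalization by the expected remaining resource [19]. Section VI proves the lower bounds.

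## II. System Model

Time is slotted, $t=1,\dots,T$. The battery has capacity $B\in(0,\infty]$ and a finite initial charge $b_0\in[0,B]$. At the start of slot $t$, energy $E_t\in[0,B]$ arrives and the squared fading gain $h_t\ge0$ is observed. Write $b\oplus E=\min\{b+E,B\}$. The available energy $a_t$, the spent energy $p_t$ and the remaining energy $b_t$ satisfy
$$a_t=b_{t-1}\oplus E_t,\qquad 0\le p_t\le a_t,\qquad b_t=a_t-p_t. \tag{1}$$
The slot delivers $r_t(p_t)=\frac12\log(1+h_tp_t)$ nats. By concavity,
$$r_t(\theta p)\ge\theta\, r_t(p),\qquad 0\le\theta\le1. \tag{2}$$

A *schedule* is a sequence satisfying (1). The offline throughput $D$ is the expectation of the maximum of $\sum_t r_t(p_t)$ over schedules. This maximum is computed by directional water-filling [1]. An *online policy* knows the statistics and may randomize, but chooses $p_t$ from the observations up to slot $t$. The largest expected throughput of an online policy is denoted by $V$.

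We begin with two statistical models.

- **Markov model.** There is an observed state $s_t$ taking $m$ values, with $s_0$ fixed. Given the past, the law of $(s_t,E_t,h_t)$ depends only on $s_{t-1}$, and not on $t$. The case $m=1$ is the i.i.d. model.
- **Independent model.** The pairs $(E_t,h_t)$ are independent, with laws that may depend on $t$. We regard this model as having a single state.

In both models, $E_t$ and $h_t$ may be dependent and have arbitrary alphabets. We assume that $E_t$ and $\log(1+h_t)$ have finite means from every state.

## III. Maximizing Throughput in a Fading Channel

### A. The Online Value Function

Let $V_t(b,s)$ be the optimal expected online throughput of slots $t+1,\dots,T$ when $b_t=b$ and $s_t=s$. Then $V_T=0$, $V=V_0(b_0,s_0)$, and
$$W_t(a)=\max_{0\le p\le a}\{r_t(p)+V_t(a-p,s_t)\},\qquad V_{t-1}(b,s)=\mathbb E[W_t(b\oplus E_t)\mid s_{t-1}=s]. \tag{3}$$

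**Lemma 1.**

1. $V_t(\cdot,s)$ is nonnegative, continuous, nondecreasing and concave.
2. $W_t(a)-V_t(a,s_t)$ is nonnegative and nondecreasing in $a$.
3. In the Markov model, $V_t(b,s)-V_{t'}(b,s)$ is nondecreasing in $b$ for $t<t'$.

**Proof.** The properties in part 1 are preserved by (3). For part 2, write
$$W_t(a)-V_t(a,s_t)=\max_{0\le p\le a}\{r_t(p)-[V_t(a,s_t)-V_t(a-p,s_t)]\}.$$
The choice $p=0$ gives zero. By concavity each term is nondecreasing in $a$, and the range of $p$ grows with $a$.

For part 3, fix a concave $r$ and put $f^*(a)=\max_{0\le u\le a}\{r(a-u)+f(u)\}$. We claim that $f^*-g^*$ is nondecreasing whenever $f-g$ is. Take $a<a'$, and let $u$ and $u'$ attain $f^*(a)$ and $g^*(a')$. We need
$$f^*(a')+g^*(a)\ge r(a-u)+f(u)+r(a'-u')+g(u').$$
If $u\le u'$, use $u'$ in $f^*(a')$ and $u$ in $g^*(a)$, and note that $f(u')+g(u)\ge f(u)+g(u')$. If $u>u'$, use $u$ in $f^*(a')$ and $u'$ in $g^*(a)$, and note that $r(a'-u)+r(a-u')\ge r(a-u)+r(a'-u')$ by concavity. This proves the claim.

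The difference $V_{T-1}-V_T$ is nondecreasing in $b$. Since (3) is the same recursion in every slot, the claim and backward induction give the same for each $V_{t-1}-V_t$. Summing proves part 3. ∎

### B. Comparison with Directional Water-Filling

We can now state the main result.

**Theorem 1.** *For every $B$, $b_0$ and $T$,*
$$D\le(m+1)V\quad\text{in the Markov model},\qquad D\le 3V\quad\text{in the independent model}.$$
*The constant $3$, and the constant $m+1$ for each $m\ge1$, are the smallest possible.*

**Proof.** Sharpness is shown in Section VI. Let $\bar b_0=b_0$ and $\bar b_t=\bar b_{t-1}\oplus E_t$ be the battery level of a transmitter that stays silent. Fix a realization and any schedule. Since $a_t\le\bar b_t$, (3) and Lemma 1(2) give
$$r_t(p_t)\le W_t(a_t)-V_t(b_t,s_t)\le\big[W_t(\bar b_t)-V_t(\bar b_t,s_t)\big]+\big[V_t(a_t,s_t)-V_t(b_t,s_t)\big]. \tag{4}$$
By (3), $\mathbb E W_t(\bar b_t)=\mathbb E V_{t-1}(\bar b_{t-1},s_{t-1})$. Hence the expectations of the first brackets telescope to $V$.

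For the second brackets, fix a state $s$ and drop it from the notation. Let $t_1<t_2<\cdots$ be the slots in $\{1,\dots,T\}$ with $s_t=s$. Put $t_i=\infty$ if there is no $i$th visit, and read every term $V_\infty(\cdot)$ as zero. The second brackets of these slots sum to
$$\Sigma_s=V_{t_1}(a_{t_1})+\sum_{i:\,t_i<\infty}\big[V_{t_{i+1}}(a_{t_{i+1}})-V_{t_i}(b_{t_i})\big]. \tag{5}$$
Let $A_{i+1}$ be the minimum of $B$ and the energy arriving in slots $t_i+1,\dots,t_{i+1}$. Then $a_{t_{i+1}}\le b_{t_i}\oplus A_{i+1}$. By Lemma 1(1), for all $b,A\in[0,B]$,
$$V_t(b\oplus A)-V_t(b)\le V_t(A)-V_t(0). \tag{6}$$

*Markov model.* By Lemma 1(3), $V_{t_{i+1}}(b)-V_{t_i}(b)\le V_{t_{i+1}}(0)-V_{t_i}(0)$. For the last visit this also holds, by monotonicity of $V_{t_i}$. Combining this with (5) and (6),
$$\Sigma_s\le V_{t_1}(\bar b_{t_1})+\sum_{i:\,t_i<\infty}\big[V_{t_{i+1}}(A_{i+1})-V_{t_i}(0)\big]. \tag{7}$$
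The right side does not depend on the schedule.

Along any silent trajectory, the value function is a nonnegative supermartingale, by (3) with $p=0$. Start such a trajectory from $b_0$ at time $0$. Optional stopping gives $\mathbb E V_{t_1}(\bar b_{t_1})\le V$. Now start one from an empty battery at time $t_i$. Optional stopping shows that the $i$th bracket in (7) has nonpositive conditional mean given the history up to $t_i$. Thus each of the $m$ states contributes at most $V$, and $D\le V+mV$.

*Independent model.* Every slot is a visit, and $V_{t+1}(b)\le V_t(b)$ because a slot can be skipped. By (5) and (6),
$$\Sigma_s\le V_1(\bar b_1)+\sum_{t=1}^{T-1}\big[V_{t+1}(E_{t+1})-V_{t+1}(0)\big].$$
We have $\mathbb EV_1(\bar b_1)\le V$ and $\mathbb EV_{t+1}(E_{t+1})\le V_t(0)$. The expectation of the right side is therefore at most $V+V_1(0)\le2V$, and $D\le3V$. ∎

The two brackets in (4) are the two uses of foresight. The first is having a charged battery whenever the channel is good. The second is having an empty battery whenever energy arrives. An online transmitter can have either one, but not both.

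The proof uses only that $r_t$ is continuous, concave and nondecreasing, with $r_t(0)=0$. The bounds therefore also cover multi-antenna and multi-carrier links.

## IV. Transmission Completion Time Minimization in a Fading Channel

The transmitter now has $L>0$ nats to deliver and no deadline. In this section, $(E_t)$ and $(h_t)$ are independent i.i.d. sequences. Let $\tau_{\rm off}$ be the first $t$ by which some schedule can deliver $L$ nats. This is the offline optimum characterized in [1]. Assume $\mathbb E\tau_{\rm off}<\infty$.

A throughput guarantee does not settle this problem. A policy that runs out of energy just short of $L$ may wait far longer than $\mathbb E\tau_{\rm off}$ for the rest. We therefore commit energy only according to a plan that is certain to deliver all the data.

### A. The Transmission Plan

Write $h_t=Q(U_t)$, where $Q$ is nonincreasing on $(0,1]$ and the $U_t$ are i.i.d. uniform. Put
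$$M=3\,\mathbb E\tau_{\rm off},\qquad J=\lfloor M\rfloor,\qquad y_j=Q(j/M),\quad j=1,\dots,J.$$
The *plan* is a solution of the water-filling problem
$$\min\ \sum_{j=1}^J q_j\qquad\text{s.t.}\qquad \sum_{j=1}^J\tfrac12\log(1+y_jq_j)\ge L,\quad 0\le q_j\le B. \tag{8}$$
Let $\Delta=(\sum_jq_j-b_0)^+$ be the energy that the plan needs to harvest, with $\Delta=\infty$ if (8) is infeasible. Let $\sigma=\min\{t\ge0:E_1+\dots+E_t\ge\Delta\}$.

We use a theorem of Daniels [20]. If $U_{(1)}\le\dots\le U_{(t)}$ are the order statistics of $t$ i.i.d. uniform variables and $M\ge t$, then
$$\Pr\{U_{(j)}\ge j/M\text{ for all }j\le t\}=1-t/M. \tag{9}$$

**Lemma 2.** *We have $\mathbb E\sigma<M$. In particular, (8) is feasible.*

**Proof.** Suppose $\mathbb E\sigma\ge M$. Each of the successive windows of $t\ge1$ slots harvests at least $\Delta$ with probability $\Pr\{\sigma\le t\}$, independently of the others. Hence $\mathbb E\sigma\le t/\Pr\{\sigma\le t\}$, and so $\Pr\{\sigma>t\}\ge1-t/M$.

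Let $1\le t\le M$. On the event in (9), the $j$th largest of $h_1,\dots,h_t$ is at most $y_j$. If also $\tau_{\rm off}\le t$, then the offline powers, sorted by gain and padded with zeros, are feasible in (8). Their sum is at most $b_0+E_1+\dots+E_t$, so $\sigma\le t$.

Since arrivals and fading are independent, it follows that $\Pr\{\tau_{\rm off}>t\}\ge(1-t/M)^2$. This also holds for $t=0$. Therefore
$$\mathbb E\tau_{\rm off}\ge\sum_{0\le t\le M}(1-t/M)^2>\int_0^M(1-t/M)^2\,dt=M/3,$$
which contradicts the definition of $M$. ∎

### B. Online Execution of the Plan

For each $j$, create two *jobs* of index $j$, each with threshold $y_j$ and energy $q_j/2$. Let $R$ be the total energy of the pending jobs. Before observing slot $t$, the policy chooses a mode.

- If $b_{t-1}<\min\{B/2,R\}$, the slot is a *charging slot*, and the transmitter is silent.
- Otherwise it is a *transmission slot*. Among pending jobs with threshold at most $h_t$, the transmitter serves one of smallest index, by spending that job's energy. If there is no such job, it is silent.

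Every job needs at most $\min\{B/2,R\}$, so the policy is feasible. By (2), the two jobs of index $j$ deliver at least $\frac12\log(1+y_jq_j)$. Thus all the data is delivered once no job is pending. Let $\tau_{\rm on}$ be the completion time.

**Theorem 2.** *For all $B$, $b_0$, $L$ and all laws of $E_t$ and $h_t$,*
$$\mathbb E\tau_{\rm on}\le(\pi^2+6)\,\mathbb E\tau_{\rm off}.$$
*No online policy can guarantee a constant below $2$. If the laws may depend on $t$, no finite constant can be guaranteed.*

**Proof.** The last two claims are shown in Section VI. The mode is chosen before the slot is observed. Hence the arrivals in charging slots form an i.i.d. sequence, and so do the variables $U_t$ in transmission slots. We extend these sequences by independent copies when necessary.

*Charging slots.* The deficit $R-b_t$ starts at no more than $\Delta$ and never increases. A charging slot occurs only when the deficit is positive, and lowers it by at least $\min\{E_t,B/2\}\ge E_t/2$. Charging therefore ends once the charging slots have seen total arrivals $2\Delta$. Their expected number is at most $2\mathbb E\sigma\le2M$.

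*Transmission slots.* Suppose a job of index $j$ is still pending. Then every transmission slot so far with $U_t\le j/M$ has served a job of index at most $j$, so there have been fewer than $2j$ such slots. The number of transmission slots is thus at most
$$Z=\min\{z:\text{ for each }j\le J,\text{ at least }2j\text{ of the first }z\text{ samples are}\le j/M\}.$$

Place the samples at the points of an independent unit-rate Poisson process, and let $Z^*$ be the time of sample $Z$. Then $\mathbb EZ^*=\mathbb EZ$. The sample values seen by time $z$ form a Poisson process of rate $z$ on $(0,1)$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process, and let $G=\sup_i\Gamma_i/i$. Then
$$\Pr\{Z^*>z\}=\Pr\{\Gamma_{2j}>zj/M\text{ for some }j\le J\}\le\Pr\{G>z/(2M)\},$$
so $\mathbb EZ\le2M\,\mathbb EG$.

The event $G\le x$ says that $[0,xi]$ contains at least $i$ points for every $i$. This is the random walk criterion for survival of a branching process with Poisson$(x)$ offspring. Hence $\Pr\{G>x\}$ is the extinction probability $\xi(x)$. It equals $1$ for $x\le1$, and satisfies $x=-\log\xi/(1-\xi)$ for $x>1$. Integrating the inverse function,
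$$\mathbb EG=\int_0^\infty\xi(x)\,dx=\int_0^1\frac{-\log\xi}{1-\xi}\,d\xi=\frac{\pi^2}{6}.$$
Adding the two counts gives $\mathbb E\tau_{\rm on}\le2M+\pi^2M/3=(\pi^2+6)\mathbb E\tau_{\rm off}$. ∎

## V. Explicit Online Transmission Policies

Theorem 1 concerns the optimal online policy, which requires dynamic programming. We now give policies that do not. In this section, batteries are finite and start full, and the arrivals are independent of the fading. In the proofs we choose the unit of energy so that $B=1$.

### A. Scaling by the Battery Level

Each policy forms a nominal power $\hat p_t$ without looking at the battery, and then scales it by the battery level. Let the arrivals be independent, with means $e_t$. Let $\hat p_t\in[0,1]$ be independent of each other and of the arrivals, with means $x_t$. Suppose that for some $w\ge1$,
$$\sum_{i=s}^tx_i\le w+\sum_{i=s+1}^te_i\qquad\text{for all }s\le t. \tag{10}$$
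Put $\gamma=1/(w+2)$ and $d_0=0$, and define
$$c_t=1-(1-e_t)d_{t-1},\qquad d_t=1-c_t+\gamma x_t,\qquad \theta_t=\frac{\gamma a_t}{c_t},\qquad p_t=\theta_t\hat p_t. \tag{11}$$

**Lemma 3.** *The policy (11) is feasible, $0\le\theta_t\le1$, and $\mathbb E\theta_t\ge\gamma$.*

**Proof.** Let $w_0=0$ and $w_t=(w_{t-1}-e_t)^++x_t$. Unrolling this recursion and using (10) gives $w_t\le w$. We claim that $d_t\le\gamma(1+w_t)$. This holds for $t=0$, and by induction,
$$d_t=(1-e_t)d_{t-1}+\gamma x_t\le\gamma(1+w_{t-1}-e_t+x_t)\le\gamma(1+w_t).$$
Hence $c_t\ge1-d_t\ge1-\gamma(1+w)=\gamma$. It follows that $0\le\theta_t\le a_t\le1$ and $p_t\le a_t$.

Next,
$$a_t=\min\{b_{t-1}+E_t,1\}\ge E_t+(1-E_t)b_{t-1}. \tag{12}$$
If $\mathbb Eb_{t-1}\ge1-d_{t-1}$, then (12) gives $\mathbb Ea_t\ge c_t$. Since $a_t$ is independent of $\hat p_t$, we then have $\mathbb Eb_t=(1-\gamma x_t/c_t)\mathbb Ea_t\ge1-d_t$. By induction, $\mathbb Ea_t\ge c_t$ for all $t$, and so $\mathbb E\theta_t\ge\gamma$. ∎

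### B. Independent Slots and Interference Networks

Consider $K$ transmitters with separate batteries. Their arrival vectors are independent over time, with arbitrary dependence across transmitters. The channel states $S_t$ are independent over time. Each transmitter observes $S_t$, its own battery and a common source of randomness.

User $k$ has a nonnegative rate $r^k(p,S)$, where $p$ is the vector of powers. We assume
$$r^k\big((\theta^1p^1,\dots,\theta^Kp^K),S\big)\ge\theta^k\,r^k(p,S)\qquad\text{for all }\theta\in[0,1]^K. \tag{13}$$
This holds for Gaussian rates with interference treated as noise, and for successive decoding in a fixed order. Indeed, lowering the other powers can only help user $k$, and (2) applies to its own power.

**Theorem 3.** *For every offline schedule of the network, there is an online policy under which every user obtains at least $1/3$ of its expected throughput under that schedule. If the statistics do not depend on time, $1/3$ can be replaced by $1/2$. Both constants are the best possible.*

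**Proof.** Sharpness follows from Examples 1 and 3 with $K=1$. Let $p_t^*$ be the offline power vector. On observing $S_t$, draw $\hat p_t$ from the conditional law of $p_t^*$ given $S_t$. Then $(S_t,\hat p_t)$ has the law of $(S_t,p_t^*)$, and these pairs are independent of each other and of the arrivals.

At each transmitter, (1) implies $\sum_{i=s}^tp_i^*\le1+\sum_{i=s+1}^tE_i$. Taking expectations gives (10) with $w=1$. Let each transmitter apply (11). Its factor $\theta_t^k$ is independent of $(S_t,\hat p_t)$. By (13) and Lemma 3,
$$\mathbb E\,r^k(p_t,S_t)\ge\tfrac13\,\mathbb E\,r^k(p_t^*,S_t).$$

For time-invariant statistics, let $I$ be uniform on $\{1,\dots,T\}$. Draw $\hat p_t$ from the conditional law of $p_I^*$ given that $S_I$ equals the observed state. Let each transmitter use $p_t=a_t\hat p_t$. By (13), it suffices to show that $\sum_t\mathbb Ea_t\ge T/2$ at each transmitter.

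Let $e$ be the mean arrival. The mean nominal power is at most $x=(1+(T-1)e)/T$. By (12), $\mathbb Ea_t\ge z_t$, where $z_1=1$ and $z_{t+1}=e+(1-e)(1-x)z_t$. The sequence $z_t$ is nonincreasing, so we are done if $z_T\ge1/2$. Otherwise, summing the recursion over $t=1,\dots,T$ gives
$$(e+x-ex)\sum_{t=1}^Tz_t=Tx-(1-e)(1-x)z_T\ge Tx-\frac{1-e}{2}=\frac{T(x+e)}{2}.$$
Hence $\sum_tz_t\ge T/2$. ∎

For a single link, the nominal powers can be chosen to maximize $\sum_t\mathbb E\,r_t(\hat p_t)$ subject to (10) with $w=1$. The KKT conditions give
$$\hat p_t=\min\{(\nu_t-1/h_t)^+,B\},$$
with deterministic water levels $\nu_t\in[0,\infty]$. Thus one water-filling computation on the mean arrivals, followed by the scalar recursion (11), attains the optimal worst-case factor $3$.

### C. The Continuous-Time Poisson Model

We now turn to the model of [1]. The fade level $h(t)$ is redrawn independently at the points of a Poisson process of rate $\lambda$, and $h(0)$ has the same law as the later levels. Energy arrives as a compound Poisson process with jumps at most $B$ and mean recharge rate $P$. Transmitting at power $p$ gives rate $r(h,p)=\frac12\log(1+hp)$, and the deadline is $T$.

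Put $P_1=P+B/T$ and $P_2=P_1+\lambda B$. Define
$$C=\max\big\{\mathbb E\,r(h,p(h)):\ \mathbb E\,p(h)\le P_1,\ \ 0\le p(h)\le P_2\big\}.$$
The maximizer has the form $\hat p(h)=\min\{(\nu-1/h)^+,P_2\}$. Consider the policy
$$p(t)=\frac{b(t)}{B}\,\kappa(h(t))\,\hat p(h(t)),\qquad \kappa(h)=\frac{1}{2-\hat p(h)/P_2}\le1. \tag{14}$$

**Theorem 4.** *The offline throughput is at most $TC$. The policy (14) has expected throughput at least $TC/(2+\lambda B/P_2)\ge TC/3$.*

**Proof.** Let $I$ be uniform on $[0,T]$. For the offline schedule $p^*$, put $\bar p(h)=\mathbb E[p^*(I)\mid h(I)=h]$. Jensen's inequality gives $D\le T\,\mathbb E\,r(h,\bar p(h))$, and conservation of energy gives $\mathbb E\bar p(h)\le P_1$.

During one fade, a schedule spends at most $B$ plus the energy that arrives during that fade. For any Borel set $\mathcal A$ of fade levels, it follows that
$$T\,\mathbb E[\bar p(h)\mathbf 1\{h\in\mathcal A\}]\le\big(B(1+\lambda T)+PT\big)\Pr\{h\in\mathcal A\}.$$
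Hence $\bar p(h)\le P_2$ almost surely, and $D\le TC$.

For the lower bound, let $B=1$ and $u=\kappa\hat p$. Between arrivals, $b'(t)=-u(h(t))b(t)$, so the policy is feasible. Mark each arrival of size $E$ independently with probability $E$. The marked arrivals form a Poisson process of rate $P$.

Consider an auxiliary battery that starts full, decays in the same way, is reset to $1$ at marked arrivals, and ignores the others. Its average over the marks jumps from $\beta$ to $E+(1-E)\beta$ at an arrival. By (12), this average never exceeds $b(t)$.

At time $I$, the auxiliary battery equals $\exp(-\int_{I-A}^Iu(h(v))\,dv)$, where $A$ is the time since the last reset, or since time $0$ if there was none. The pair $(I,A)$ is independent of the fading, and
$$\Pr\{A>v\}=(1-v/T)^+e^{-Pv}\le e^{-P_1v}.$$
The fading process is stationary and reversible. Hence, with $A'$ an independent exponential variable of rate $P_1$,
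$$\mathbb E[b(I)\mid h(I)=h]\ge\mu(h):=\mathbb E\Big[e^{-\int_0^{A'}u(h(v))\,dv}\ \Big|\ h(0)=h\Big].$$

Put $\bar\mu=\mathbb E\mu(h)$ and $\alpha=(P_1+\lambda\bar\mu)/P_2$. Conditioning on the earlier of $A'$ and the first redraw gives
$$\mu(h)=\frac{P_1+\lambda\bar\mu}{P_2+u(h)}=\frac{\alpha}{2\kappa(h)},$$
because $P_2+u=2P_2\kappa$. Averaging over $h$ yields $\bar\mu\ge\alpha(1-P_1/(2P_2))$. Substituting this into the definition of $\alpha$ gives $\alpha\ge1/(1+\lambda/(2P_2))$. Thus $\kappa(h)\mu(h)\ge1/(2+\lambda/P_2)$ for every $h$. Finally, (2) shows that the throughput is at least $T\,\mathbb E[\kappa(h)\mu(h)\,r(h,\hat p(h))]$. ∎

Within a factor of $3$, the battery therefore acts as a peak power constraint $P_2$. The policy (14) is a clipped, battery-scaled version of the constant water level heuristic of [1].

### D. Gaussian Fading with Arbitrary Correlation

Theorem 1 shows that memory can make causality arbitrarily expensive. This does not happen for Rayleigh or Rician fading, whatever the Doppler spectrum.

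Return to slotted time and let $h_t=|g_t|^2$. Assume that $g=(g_1,\dots,g_T)\in\mathbb C^T$ has a log-concave law. This means that
$$\Pr\{g\in\theta\mathcal A+(1-\theta)\mathcal A'\}\ge\Pr\{g\in\mathcal A\}^\theta\Pr\{g\in\mathcal A'\}^{1-\theta}$$
for compact sets $\mathcal A,\mathcal A'$ and $0<\theta<1$. Every Gaussian law, with any mean and covariance, is log-concave [21].

For a set $\mathcal I$ of slots, let $F(g)$ be the maximum of $\sum_{t\in\mathcal I}r_t(p_t)$ over $p_t\ge0$ with $\sum_{t\in\mathcal I}p_t\le1$. Choose $y$ with $\Pr\{F>y\}\le1/5\le\Pr\{F\ge y\}$. The next proof adapts Borell's argument [21] to the function $\sqrt F$, which is not convex.

**Lemma 4.** $\mathbb EF\le3.6\,y$.

**Proof.** The function $f(x)=\sqrt{\log(1+x^2)}$ is increasing on $[0,\infty)$, and $f(x)/x$ is nonincreasing. Hence $f$ is subadditive. By Minkowski's inequality, $N=\sqrt F$ satisfies $N(v+v')\le N(v)+N(v')$. Also, $N(cv)\le\max\{1,|c|\}N(v)$ for real $c$.

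Let $c>1$ and $\theta=1/c$. Suppose $N(v)>2c\sqrt y$ and $N(v')\le\sqrt y$. Then $v''=\theta v+(1-\theta)v'$ has $N(v'')>\sqrt y$. Otherwise, $v=c(v''-(1-\theta)v')$ would give $N(v)\le2c\sqrt y$. Log-concavity and inner regularity now imply
$$\tfrac15\ge\Pr\{N>2c\sqrt y\}^{\theta}\left(\tfrac45\right)^{1-\theta},\qquad\text{that is,}\qquad\Pr\{F>4c^2y\}\le\tfrac45\,4^{-c}.$$
If $y=0$, then $F=0$ almost surely. Otherwise, integrating the tail gives
$$\mathbb EF\le y+\tfrac35y+\tfrac{32}{5}\,y\int_1^\infty c\,4^{-c}\,dc\le3.6\,y,$$
since the integral is less than $0.311$. ∎

**Theorem 5.** *If $g$ is log-concave and the arrivals are independent over time, then $D\le288\,V$.*

**Proof.** Partition the slots into blocks $\mathcal I_j=\{t:\lfloor e_1+\dots+e_t\rfloor=j\}$. Let $F_j$ and $y_j$ be the quantities above for $\mathcal I_j$.

In block $j$, any schedule spends at most $1+A_j$, where $A_j$ is the energy arriving in the block after its first slot. By (2), it delivers at most $(1+A_j)F_j$ there. Since $\mathbb EA_j\le1$ and $A_j$ is independent of the fading, Lemma 4 gives
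$$D\le2\sum_j\mathbb EF_j\le7.2\sum_jy_j.$$

The nominal powers follow the fixed-price rule familiar from prophet inequalities [11]. In block $j$, request the smallest maximizer of $r_t(p)-y_jp/2$ over $[0,1]$. Truncate the request, if necessary, to keep the block total at most $1$. Call the result $\hat p_t$. By concavity, $r_t(\hat p_t)\ge y_j\hat p_t/2$.

If the block total reaches $1$, the nominal throughput of the block is at least $y_j/2$. If it does not, no request was truncated, and the nominal throughput is at least $F_j-y_j/2$. In both cases it is at least $y_j/2$ on the event $F_j\ge y_j$. Its expectation is therefore at least $y_j/10$.

An interval $[s,t]$ meets at most $2+\sum_{i=s+1}^te_i$ blocks. Conditionally on the fading, (10) thus holds with $x_t=\hat p_t$ and $w=2$. The recursion (11) uses only past values of $x_t$ to form $c_t$, so it defines an online policy. Lemma 3 and (2) give $V\ge\frac14\sum_jy_j/10$, and the theorem follows. ∎

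## VI. Worst-Case Examples

All examples have $B=b_0=1$. In Examples 1–3 we compute with the linear rate $h_tp_t$. This is the low-SNR limit of the Gaussian rate, because for $h\le H$ and $p\le1$,
$$(1-\delta H/2)\,\delta hp\le\log(1+\delta hp)\le\delta hp.$$
Multiplying all gains by a sufficiently small $\delta$ therefore transfers each ratio to the Gaussian rate with arbitrarily small error.

**Example 1 (i.i.d. slots).** This adapts the usual example with a common small offer and a rare large one; see [14]. Let $E_t$ be Bernoulli$(q)$. Independently, let $h_t=1+1/q$ with probability $q^2$, and $h_t=1$ otherwise. For any online policy, conditionally on the past,
$$\mathbb E[h_tp_t+b_t-b_{t-1}]\le\mathbb E[(h_t-1)a_t]+\mathbb E[a_t-b_{t-1}]\le q(b_{t-1}+q)+q(1-b_{t-1})=q+q^2. \tag{15}$$
Hence $V\le1+(q+q^2)T$.

The offline scheduler spends each charge in the best slot before the next recharge. A recharge cycle has mean length $1/q$. It contains a large gain with probability $q^2/(q+q^2-q^3)\ge q/(1+q)$, so its mean reward is at least $(2+q)/(1+q)$. By the renewal reward theorem,
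$$\liminf_{T\to\infty}D/V\ge\frac{2+q}{(1+q)^2},$$
which tends to $2$ as $q\to0$.

The same example gives the lower bound $2$ in Theorem 2. Optional stopping in (15) gives $\mathbb E\tau_{\rm on}\ge(L-1)/(q+q^2)$ for every online policy. Wald's identity, applied to the recharge cycles, gives $\mathbb E\tau_{\rm off}\le(1+o(1))L(1+q)/(q(2+q))$ as $L\to\infty$.

**Example 2 ($m$ states).** The states are $1,\dots,m$, with $s_0=1$. Each slot is a *climb* with probability $\varepsilon$, and a *reset* otherwise:

- In a climb, $E_t=0$, $h_t=\varepsilon^{-s_{t-1}}$ and $s_t=\min\{s_{t-1}+1,m\}$.
- In a reset, $E_t=1$, $h_t=1$ and $s_t=1$.

Put $\Phi_t=b_t\varepsilon^{1-s_t}$. The sum $h_tp_t+\Phi_t$ is at most $\Phi_{t-1}/\varepsilon$ in a climb, and equals $1$ in a reset. Its conditional mean is thus at most $\Phi_{t-1}+1$, so $V\le T+1$.

Consider a reset in a slot $t\le T-m$. If exactly $j<m$ climbs follow before the next reset, the offline scheduler earns $\varepsilon^{-j}$. This has probability $\varepsilon^j(1-\varepsilon)$. If at least $m$ climbs follow, it earns $\varepsilon^{-m}$. This has probability $\varepsilon^m$. Therefore $D\ge(T-m)(m+1)(1-\varepsilon)^2$, and $D/V$ approaches $m+1$ as $T\to\infty$ and $\varepsilon\to0$.

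**Example 3 (time-varying statistics).** Let $T=n+1$. For $t\le n$, let $E_t$ be Bernoulli$(q)$ and $h_t=(1-q)^{n-t}$. In the last slot no energy arrives, and the gain is $1/q$ with probability $q$ and zero otherwise. Backward induction in (3) gives $V_t(b)=1-(1-q)^{n-t}(1-b)$ for $t\le n$. Hence $V=1$.

The offline scheduler empties the battery in slot $t<n$ exactly when $E_{t+1}=1$. It spends its final charge in the better of the last two slots. Thus
$$D\ge q\sum_{t=1}^{n-1}(1-q)^{n-t}+2-q.$$
This tends to $3-2q$ as $n\to\infty$. Letting $q\to0$ completes the proof of Theorem 1.

**Example 4 (completion time with time-varying statistics).** Choose gains $h<h'$ for which one unit of energy delivers $L/2$ and $L$ nats, respectively. Slot 1 has gain $h$. Slot 2 has gain $h$ with probability $\eta$, and $h'$ otherwise. Independently, it brings no energy with probability $\eta$, and a full recharge otherwise. Slots $3,\dots,n-1$ have gain zero. Slot $n$ has gain $h'$ and a full recharge.

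The offline scheduler finishes by slot 2 unless both unfavorable events occur, so $\mathbb E\tau_{\rm off}\le2+\eta^2n$. An online policy with $p_1=1$ must wait until slot $n$ if slot 2 brings no energy. One with $p_1<1$ must wait if $h_2=h$. Hence $\mathbb E\tau_{\rm on}\ge\eta n$. The ratio is unbounded as $n\to\infty$ and $\eta\to0$, which completes the proof of Theorem 2.

## VII. Conclusions

We determined the worst-case ratio between directional water-filling and the best online throughput. It is $m+1$ in an $m$-state Markov environment and $3$ for independent time-varying slots. For independent slots, explicit policies attain the optimal factors for every user of an interference network. We also obtained distribution-free guarantees for online completion time, for the Poisson model of [1], and for Gaussian fading with arbitrary correlation. We do not claim that the constants $\pi^2+6$, $3$ and $288$ in these last three results are optimal, and their best values remain open.
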